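\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Partially isometric Toeplitz operators: a short proof]{A short proof of the classification of partially isometric Toeplitz operators on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{47B35, 30J05, 32A35}

\keywords{Toeplitz operators, partial isometries, inner functions, Hardy space, polydisc}

\begin{abstract}
By a theorem of Deepak, Pradhan and Sarkar, the nonzero partially isometric Toeplitz operators on $H^2(\mathbb{D}^n)$ are those with symbol $\bar{\varphi}_1 \varphi_2$, where $\varphi_1$ and $\varphi_2$ are inner functions of different variables. We give a short proof that uses only Fourier series and elementary properties of partial isometries. If $T$ is the operator and $e$ is a monomial of least degree with $Te \neq 0$, then $\varphi_1$ and $\varphi_2$ are obtained by normalizing $T^*Te$ and $Te$. The same proof works in infinitely many variables.
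\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in the theory of Toeplitz operators, since the work of Brown and Halmos \cite{BH}, is that an algebraic condition on the operator imposes a rigid analytic form on its symbol. On the disc, the passage from one to the other is often made by Beurling's theorem. On the polydisc that theorem fails, and one has to find other ways of producing inner functions. The aim of this note is to show that, for partial isometries, the operator itself produces them when it is applied to a single monomial.

We first fix the notation. The Hardy space $H^2(\D^n)$ is regarded, through boundary values, as the closed span of the monomials $z^k$, $k \in \Z_+^n$, in $L^2(\T^n)$, where $\T^n$ carries normalized Lebesgue measure. Let $P$ be the orthogonal projection onto this span. For $\vp \in L^\infty(\T^n)$, the \textit{Toeplitz operator} $T_\vp$ is given by
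\[
T_\vp f = P(\vp f) \qquad (f \in H^2(\D^n)).
\]
The bounded functions in $H^2(\D^n)$ form the algebra $H^\infty(\D^n)$, and those of modulus one a.e.\ on $\T^n$ are called \textit{inner}. Two functions \textit{depend on different variables} if, for each $i$, at least one of them is independent of $z_i$.

The result that we reprove is due to Deepak, Pradhan and Sarkar \cite[Theorem 1.1]{DPS}:

\begin{theorem}\label{thm: main}
For a nonzero $\vp \in L^\infty(\T^n)$, the following are equivalent:
\begin{enumerate}
\item $T_\vp$ is a partial isometry.
\item $T_\vp = T_{\vp_1}^* T_{\vp_2}$ for some inner functions $\vp_1, \vp_2 \in H^\infty(\D^n)$ that depend on different variables.
\end{enumerate}
\end{theorem}

When $n=1$, one of the two factors is constant, and this is the theorem of Brown and Douglas \cite{BD}. For applications of the general case, see \cite{Debnath}.

We know of two earlier proofs. The original one \cite{DPS} shows first that $\vp$ is unimodular, using the formula $\|T_\vp\| = \|\vp\|_\infty$ and a polydisc version of the F.~and M.~Riesz uniqueness theorem. It then shows that $\vp$ is analytic or co-analytic in each variable, expands $\vp$ in the co-analytic variables, proves by induction that all the coefficients lie in the range of $T_\vp$, and identifies them as multiples of one inner function. The second proof, by S.~Sarkar \cite{SS}, comes from a more general theorem for operator-valued symbols. There the range of $T_\vp$ is shown to be a doubly commuting invariant subspace, inner functions are supplied by the Beurling type theorem for such subspaces \cite{Mandrekar, SSW}, and the variables are separated by a criterion for a product of two Toeplitz operators to be Toeplitz.

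Our proof separates the variables of two explicit functions before anything is known about their moduli. Take a monomial $e$ of least degree with $T_\vp e \neq 0$, and put $v = T_\vp e$ and $u = T_\vp^* v$. We check that $u$ and $v$ depend on different variables, that $v = \vp u$, and that $|u| = |v|$ on $\T^n$. Functions of different variables can have the same modulus only if that modulus is constant. Hence $u$ and $v$ are multiples of inner functions, and $\vp = v/u$ is the required factorization. The argument needs no Beurling type theorem, no Riesz theorem, no norm formula, and no induction on the coefficients of the symbol.

Two ideas are retained from \cite{DPS}: the shift invariance of the range, and the use of a function in the range that is independent of a given variable. We give precise references where they occur. The use of $u$, which is a wandering vector in the initial space of $T_\vp$, is in the spirit of Halmos's proof of Beurling's theorem \cite{Halmos}. No result from any of these papers is assumed.

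Section \ref{sec: prep} contains two elementary lemmas, and Theorem \ref{thm: main} is proved in Section \ref{sec: main}. In Section \ref{sec: further}, we record two by-products of the proof.

\section{Preparatory results}\label{sec: prep}

Write $S_i = T_{z_i}$, $i=1, \ldots, n$, for the coordinate shifts. A function $f \in H^2(\D^n)$ is independent of $z_i$ exactly when $S_i^* f = 0$. Since $\langle T_\vp f, g \rangle = \langle \vp f, g \rangle$ for $f, g \in H^2(\D^n)$, we have the familiar identities $T_\vp^* = T_{\bar{\vp}}$ and
\begin{equation}\label{eqn: toeplitz}
S_i^* T_\vp S_i = T_\vp \qquad (\vp \in L^\infty(\T^n)).
\end{equation}
The range of an operator $T$ is denoted by $\clr(T)$. Recall that if $T$ is a partial isometry, then so is $T^*$, and that $\|T\| \leq 1$, $TT^*T = T$, and
\[
\clr(T^*) = \{f : \|Tf\| = \|f\|\}.
\]

The first lemma is the standard fact that power series form an integral domain.

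\begin{lemma}\label{lemma: domain}
If $f, h \in H^2(\D^n)$ are nonzero, then $fh \neq 0$ in $L^1(\T^n)$.
\end{lemma}
\begin{proof}
Let $k, l \in \Z_+^n$ be the lexicographically first indices with $\hat{f}(k) \neq 0$ and $\hat{h}(l) \neq 0$. Then $\widehat{fh}(k+l) = \hat{f}(k) \hat{h}(l) \neq 0$.
\end{proof}

The conclusion of the second lemma appears in \cite[Lemma 3.1 and (3.1)]{DPS}, where it is deduced from the unimodularity of $\vp$. Parseval's identity gives it directly. The device of translating by a monomial is the one in Knese's proof of the norm formula \cite[Proposition 2.2]{DPS}. Inequalities between multi-indices are understood coordinatewise.

\begin{lemma}\label{lemma: mult}
Let $T = T_\vp$ be a partial isometry, and let $f \in \clr(T^*)$. Then $Tf = \vp f$, and $z^l f \in \clr(T^*)$ for all $l \in \Z_+^n$.
\end{lemma}
\begin{proof}
Write $\vp f = \sum_{k \in \Z^n} c_k z^k$. For each $l \in \Z_+^n$,
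\[
\|f\|^2 = \|Tf\|^2 = \sum_{k \geq 0} |c_k|^2 \leq \sum_{k \geq -l} |c_k|^2 = \|T(z^l f)\|^2 \leq \|z^l f\|^2 = \|f\|^2,
\]
so both inequalities are equalities. As $l$ is arbitrary, the first shows that $c_k = 0$ unless $k \geq 0$, that is, $Tf = \vp f$. The second shows that $z^l f \in \clr(T^*)$.
\end{proof}

The lemma applies to $T^* = T_{\bar{\vp}}$ as well, so $T^* g = \bar{\vp} g$ for $g \in \clr(T)$. It also gives $T S_i f = \vp z_i f = S_i T f$ for $f \in \clr(T^*)$, that is, $T S_i T^* = S_i T T^*$. Taking adjoints, and then exchanging $T$ and $T^*$, we obtain
\begin{equation}\label{eqn: commute}
T S_i^* T^* = T T^* S_i^* \quad \text{and} \quad T^* S_i^* T = T^* T S_i^*.
\end{equation}

\section{Proof of Theorem \ref{thm: main}}\label{sec: main}

Until we reach the converse, $T = T_\vp$ is a partial isometry with $\vp \neq 0$. Every Fourier coefficient of $\vp$ occurs among the numbers $\langle T z^k, z^l \rangle = \hat{\vp}(l-k)$, $k, l \in \Z_+^n$. Hence we may choose a monomial $e$ of least total degree with $Te \neq 0$. Set
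\[
v = Te \quad \text{and} \quad u = T^* v,
\]
so that $Tu = v \neq 0$.

\begin{lemma}\label{lemma: separate}
The functions $u$ and $v$ depend on different variables.
\end{lemma}
\begin{proof}
Suppose that both depend on $z_i$, and write $S = S_i$. Since $S^* e$ is zero or a monomial of smaller degree, $T S^* e = 0$. By \eqref{eqn: commute},
\[
T^* S^* v = T^* T S^* e = 0, \quad \text{and then} \quad T S^* u = T T^* S^* v = 0.
\]
Consider
\[
f = T^* S S^* v \in \clr(T^*) \quad \text{and} \quad g = T S S^* u \in \clr(T).
\]
These functions are nonzero, as $\langle f, u \rangle = \|S^* v\|^2$ and $\langle g, v \rangle = \|S^* u\|^2$. They are independent of $z_i$, as \eqref{eqn: toeplitz} gives $S^* f = T^* S^* v = 0$ and $S^* g = T S^* u = 0$. Moreover, by Lemma \ref{lemma: mult},
\[
\bar{f} \, (T^* g) = \bar{f} \bar{\vp} g = g \, \overline{Tf} \quad \text{a.e.\ on } \T^n.
\]
Write $T^* g = \sum_{m \geq 0} h_m z_i^m$, with $h_m \in H^2(\D^n)$ independent of $z_i$, and compare Fourier coefficients in the variable $z_i$. No positive power of $z_i$ occurs in $g \, \overline{Tf}$. Thus, for every $m \geq 1$, we have $\bar{f} h_m = 0$ a.e., hence $f h_m = 0$ a.e., and hence $h_m = 0$ by Lemma \ref{lemma: domain}. This says that $S^* T^* g = 0$. But then
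\[
\|g\|^2 = \langle T S S^* u, g \rangle = \langle S^* u, S^* T^* g \rangle = 0,
\]
whereas $g \neq 0$.
\end{proof}

Note that $g = (TS - ST) S^* u$. The use of this commutator to produce a function in $\clr(T)$ that is independent of $z_i$ comes from the proof of \cite[Lemma 3.2]{DPS}.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Assume (1), and let $u \in \clr(T^*)$ and $v \in \clr(T)$ be as above. By Lemma \ref{lemma: mult}, $v = Tu = \vp u$ and $u = T^* v = \bar{\vp} v$. Therefore
\[
|u|^2 = \bar{u} \bar{\vp} v = |v|^2 \quad \text{a.e.\ on } \T^n.
\]
By Lemma \ref{lemma: separate}, this integrable function is independent of every variable, so it is a constant $c^2$, where $c = \|v\| > 0$. Thus $\vp_1 = u/c$ and $\vp_2 = v/c$ are inner functions of different variables, and $\bar{\vp}_1 \vp_2 = \vp |u|^2/c^2 = \vp$. Consequently,
\[
T_{\vp_1}^* T_{\vp_2} h = P(\bar{\vp}_1 \vp_2 h) = T_\vp h \qquad (h \in H^2(\D^n)).
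\]

Conversely, assume (2). After relabelling, $\vp_1$ is a function of the first $p$ variables and $\vp_2$ is a function of the remaining $n-p$. Identify $H^2(\D^n)$ with $H^2(\D^p) \otimes H^2(\D^{n-p})$, where $H^2(\D^0) = \mathbb{C}$. Then $T_{\vp_1} = V_1 \otimes I$ and $T_{\vp_2} = I \otimes V_2$, where $V_j$ is the isometry of multiplication by $\vp_j$ on the corresponding factor. Hence $T_\vp = V_1^* \otimes V_2$, and $T_\vp^* T_\vp = V_1 V_1^* \otimes I$ is an orthogonal projection. This proves (1).
\end{proof}

\section{Further refinements}\label{sec: further}

The proof gives formulas for the two factors, which we state separately.

\begin{corollary}
Let $T_\vp$ be a nonzero partial isometry, and let $e$ be any monomial of least total degree with $T_\vp e \neq 0$. Then in Theorem \ref{thm: main} one may take
\[
\vp_1 = \frac{T_\vp^* T_\vp e}{\|T_\vp e\|} \quad \text{and} \quad \vp_2 = \frac{T_\vp e}{\|T_\vp e\|}.
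\]
\end{corollary}

Next, the argument treats one variable at a time and does not depend on how many there are. Let $\T^\infty$ be the countable product of circles with its Haar measure, and let $H^2(\T^\infty)$ be the closed span in $L^2(\T^\infty)$ of the monomials $z^k$, where $k$ runs over the finitely supported sequences of non-negative integers. Inner functions and Toeplitz operators are defined as before. The latter are known as multiplicative Toeplitz operators (see \cite{NP}).

\begin{theorem}
Theorem \ref{thm: main} also holds for Toeplitz operators on $H^2(\T^\infty)$ with nonzero symbols in $L^\infty(\T^\infty)$.
\end{theorem}
\begin{proof}
In Lemma \ref{lemma: domain}, order the indices $k$ by the size of the integer $2^{k_1} 3^{k_2} 5^{k_3} \cdots$. This is a well-ordering compatible with addition, which is all that the lemma requires. The remaining steps of (1)$\Rightarrow$(2) are unchanged, with all multi-indices finitely supported. For the converse, use $H^2(\T^\infty) = H^2(\T^A) \otimes H^2(\T^{\mathbb{N} \setminus A})$, where $A$ is the set of those $i$ for which $\vp_1$ depends on $z_i$.
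\end{proof}

Finally, some input such as Lemma \ref{lemma: domain} is to be expected in any proof, since the separation of variables can fail once zero divisors are present. The diagonal matrix symbol $\operatorname{diag}(z, \bar{z})$ on $\T$ defines the partial isometry $T_z \oplus T_z^*$, which is neither an isometry nor a co-isometry. For the classification in the vector-valued setting, we refer to \cite{SS}.

\end{document}
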